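\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ho}{\hat\omega}

\begin{document}
\title{Bistable traveling waves for Lotka--Volterra competition systems in random environments: existence at every time scale}
\author{Claude}
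\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-species Lotka--Volterra competition-diffusion systems with time-dependent coefficients. In periodic environments, a wave connecting the two stable semi-trivial states is known to exist under strong restrictions on the coefficients, or for very small or very large periods. We show that randomness removes these restrictions. Suppose that the coefficients are driven by a finite Markov chain, or by a periodic phase carrying arbitrarily weak Brownian noise, and satisfy an explicit nondegeneracy condition. Then, at every time scale, an exponentially stable random traveling wave exists if and only if both invasion rates are negative. The wave is unique and has a deterministic speed, which is continuous in the time scale and has identified limits for fast and slow variations. The proof rests on an existence, uniqueness and stability theorem for arbitrary stationary ergodic environments, which also covers almost periodic coefficients and multiplicative white noise of finite strength.
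\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
This paper is concerned with front propagation for the competition system
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_t u_1=d_1(\theta_t\omega)\partial_{xx}u_1+u_1\big(r_1(\theta_t\omega)-a_1(\theta_t\omega)u_1-k_1(\theta_t\omega)u_2\big),\\[4pt]
\partial_t u_2=d_2(\theta_t\omega)\partial_{xx}u_2+u_2\big(r_2(\theta_t\omega)-a_2(\theta_t\omega)u_2-k_2(\theta_t\omega)u_1\big),
\end{array}\right.\qquad x\in\R .
\end{equation}
Here $(\theta_t)_{t\in\R}$ is a measurable, measure preserving, ergodic flow on a standard probability space $(\Omega,\F,\PP)$. A $\sigma$-field $\F_0\subset\F$ represents the past, and $\theta_t^{-1}\F_0$ increases with $t$. The coefficients are $\F_0$-measurable, lie between two positive constants, and have c\`adl\`ag paths. A bar denotes the mean, as in $\bar r_i=\E r_i$. Periodic and almost periodic coefficients are included by taking their hull as $\Omega$, with $\F_0=\F$.

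The \emph{kinetic system} is \eqref{eq:main} without diffusion. It has two semi-trivial stationary solutions $(p_1(\theta_t\omega),0)$ and $(0,p_2(\theta_t\omega))$, where
\begin{equation}\label{eq:p}
\frac1{p_i(\omega)}=\int_{-\infty}^0a_i(\theta_s\omega)\exp\Big(-\int_s^0r_i(\theta_\tau\omega)\,d\tau\Big)ds .
\end{equation}
Each $p_i$ is bounded away from $0$ and $\infty$, and $\E(a_ip_i)=\bar r_i$. We call the system bistable when both invasion rates are negative:
\begin{itemize}
\item[{\bf (H1)}] $\Lambda_1:=\E(r_1-k_1p_2)<0$ and $\Lambda_2:=\E(r_2-k_2p_1)<0$.
\end{itemize}
The question is whether bistability leads to a single front between the two species, whose speed then decides the competition.

For constant coefficients, (H1) is the strong competition condition
\begin{equation}\label{eq:strong}
r_1a_2<k_1r_2\quad\hbox{and}\quad r_2a_1<k_2r_1 .
\end{equation}
The front then exists and is unique \cite{CG,Ga,Kan}; see \cite{Ke,MXZ} for recent results on the sign of its speed. For periodic coefficients, Bao and Wang \cite{BW} and Yue, Ma and Ou \cite{YMO} obtained a stable periodic wave under the condition
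\begin{equation}\label{eq:BW}
\frac{a_1}{k_2}<\frac{\bar r_1}{\bar r_2}<\frac{k_1}{a_2}\quad\hbox{at all times}.
\end{equation}
Ding and Liang \cite{DL} dispensed with \eqref{eq:BW} when the period $T$ is small and the averaged coefficients satisfy \eqref{eq:strong}, and when $T$ is large and \eqref{eq:strong} holds at each time. They found the two limits of the speed, showed that these can have opposite signs, and asked whether the wave exists for every $T$. All these existence proofs use the theory of Fang and Zhao \cite{FZ}, and so need every periodic coexistence state to be unstable. This is hard to guarantee, because periodic forcing can create stable coexistence \cite{MS}.

Less is known without periodicity. For a single equation, random traveling waves were constructed by Shen \cite{Sh} and, with white noise in time, by Tribe and Woodward \cite{TW}. Ding \cite{Di} studied the speeds in almost periodic media. The scalar theory relies on comparing the steepness of solutions, a tool that systems lack. For systems, Hamster and Hupkes \cite{HH1,HH2} proved stability under small noise on long finite time intervals, and monostable competition fronts in random media are treated in \cite{CaoGao}. We know of no earlier construction of bistable waves for \eqref{eq:main} in random environments.

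Our main result, Theorem \ref{th:markov}, treats the random version of the question of Ding and Liang. It shows that in nondegenerate Markov environments bistability alone produces the wave, at every time scale. We use the following notion, which is essentially that of \cite{Sh}.

\begin{defi}\label{def:wave}
A random traveling wave of \eqref{eq:main} is a measurable family of continuous profiles $\phi(\omega,\cdot)$, together with a position $X(t,\omega)$, such that
$$0\le\phi_i(\omega,\cdot)\le p_i(\omega),\qquad \phi(\omega,-\infty)=(p_1(\omega),0),\qquad \phi(\omega,+\infty)=(0,p_2(\omega)),$$
and the solution $u^*$ with initial datum $\phi(\omega,\cdot)$ satisfies, for each $t\ge0$, almost surely,
$$u^*(t,x)=\phi(\theta_t\omega,x-X(t,\omega)).$$
The wave is exponentially stable if there are a constant $\nu>0$ and a random variable $\eta>0$ such that, almost surely, every solution $u$ with $0\le u_i(0,\cdot)\le p_i(\omega)$ and
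$$\limsup_{x\to-\infty}|u(0,x)-(p_1(\omega),0)|<\eta(\omega),\qquad \limsup_{x\to+\infty}|u(0,x)-(0,p_2(\omega))|<\eta(\omega)$$
satisfies $\sup_x|u(t,x)-u^*(t,x-x_0)|\le Ce^{-\nu t}$ for some $x_0\in\R$, $C>0$ and all $t\ge0$.
\end{defi}

\subsection{Traveling waves in stationary ergodic environments}
A \emph{coexistence state} is a probability measure $\mm$ on $\{(\omega,u):0<u_i<p_i(\omega)\}$ that has marginal $\PP$ and is invariant under the skew-product flow of the kinetic system. It is \emph{non-anticipating} if
\begin{equation}\label{eq:nonant}
\int F(u)G(\omega)\,d\mm=\int F(u)\,\E(G\,|\,\F_0)(\omega)\,d\mm
\end{equation}
for all bounded measurable $F$ and $G$. Such measures are the Markov measures of Crauel \cite{Cr}. The state is \emph{linearly unstable} if the top Lyapunov exponent of the linearized kinetic system is positive $\mm$-almost everywhere. Consider the hypothesis
\begin{itemize}
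\item[{\bf (H2)}] Every non-anticipating coexistence state, if there is any, is linearly unstable.
\end{itemize}

\begin{theo}\label{th:general}
Let {\rm (H1)} and {\rm (H2)} hold. Then \eqref{eq:main} has an exponentially stable random traveling wave, and every random traveling wave coincides with it up to a random shift. The component $\phi_1$ is strictly decreasing in $x$ and $\phi_2$ is strictly increasing. Under the normalization $\phi_1(\omega,0)=p_1(\omega)/2$, the profile is $\F_0$-measurable and $X(t,\omega)/t$ converges almost surely to a constant $c$.
\end{theo}

For periodic coefficients, this is the criterion of \cite[Proposition 2.1]{DL}. In general the semi-trivial states are stable only on average, so no uniform bound on the width of a front is available, and there is no Poincar\'e map. For random coefficients it is essential that (H2) involves only non-anticipating states. The boundary between the two basins of attraction carries a coexistence state, but that state usually depends on the future and need not be examined.

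The proof allows unbounded coefficients. It therefore applies to the It\^o system
\begin{equation}\label{eq:ito}
du_i=\big[d_i\partial_{xx}u_i+u_i(r_i-a_iu_i-k_iu_j)\big]dt+\sigma_iu_i\,dW_i(t),\qquad\{i,j\}=\{1,2\},
\end{equation}
with constant coefficients and two possibly correlated Brownian motions. We assume $\rho_i:=r_i-\sigma_i^2/2>0$ and let $p_i$ be the positive stationary solutions of the two stochastic logistic equations.

\begin{cor}\label{cor:explicit}
The conclusions of Theorem {\rm\ref{th:general}} hold
\begin{itemize}
\item[{\rm (i)}] for \eqref{eq:main} in every stationary ergodic environment that satisfies \eqref{eq:BW};
\item[{\rm (ii)}] for \eqref{eq:ito} if and only if $\rho_1a_2<k_1\rho_2$ and $\rho_2a_1<k_2\rho_1$.
\end{itemize}
\end{cor}

\subsection{Traveling waves in Markov environments}
Let $(Y_t)_{t\in\R}$ be one of the following stationary processes, with state space $E$ and invariant law $\pi$:
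\begin{itemize}
\item[(I)] an irreducible continuous-time Markov chain on a finite set $E$;
\item[(II)] the noisy phase $Y_t=Y_0+t+\sigma B_t$ on $E=\R/\Z$, where $B$ is a Brownian motion and $\sigma>0$.
\end{itemize}
Given continuous positive functions $d_i,r_i,a_i,k_i$ on $E$ and a time scale $T>0$, consider
\begin{equation}\label{eq:markov}
\partial_tu_i=d_i(Y_{t/T})\partial_{xx}u_i+u_i\big(r_i(Y_{t/T})-a_i(Y_{t/T})u_i-k_i(Y_{t/T})u_j\big),\qquad\{i,j\}=\{1,2\},
\end{equation}
with $\F_0$ generated by $(Y_s)_{s\le0}$. Setting $\sigma=0$ in (II) gives the $T$-periodic system of \cite{DL}.

We call $y\in E$ \emph{strongly competitive} if the coefficients frozen at $y$ satisfy \eqref{eq:strong}. The frozen kinetic system then has a positive saddle $e_y$. Its stable manifold $\Sigma_y$ is the graph of a smooth increasing bijection of $(0,\infty)$, and every positive solution off $\Sigma_y$ converges to a semi-trivial equilibrium (see \cite{IMNY} and \cite[Section 1]{BL}).

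\begin{theo}\label{th:markov}
Assume one of the following conditions.
\begin{itemize}
\item[{\rm (a)}] Every $y\in E$ is strongly competitive, and $y\mapsto e_y$ is not constant.
\item[{\rm (b)}] At some $y\in E$ one species excludes the other, that is, $(r_1a_2-k_1r_2)(r_2a_1-k_2r_1)<0$.
\item[{\rm (c)}] Some $y_0\in E$ is strongly competitive, and some frozen kinetic vector field is transverse to $\Sigma_{y_0}$ at $e_{y_0}$.
\end{itemize}
Then, for every $T>0$, system \eqref{eq:markov} has an exponentially stable random traveling wave if and only if $\Lambda_1<0$ and $\Lambda_2<0$. In that case all the conclusions of Theorem {\rm\ref{th:general}} hold.
\end{theo}

Nothing is assumed about coexistence states, about the diffusion rates, or about the size of $T$ or $\sigma$. Condition (a) is the assumption made in \cite{DL} for large periods, together with the requirement that the saddle moves. If in addition the carrying capacities $r_i/a_i$ are constant, then (H1) holds automatically, and the wave exists for all $T>0$ and all $\sigma>0$.

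Condition (b) allows every frozen system to be monostable. Bena\"{\i}m and Lobry \cite{BL} showed that switching between two environments that favor the same species can produce (H1), and that the kinetic system then loses one species almost surely. Theorem \ref{th:markov} provides the spatial front in that regime.

The theorem does not decide the deterministic case $\sigma=0$. The case of a constant saddle is discussed in Remark \ref{rem:constant}.

\subsection{Dependence of the wave speed on the time scale}
Let $\mathcal T$ be the set of $T>0$ for which \eqref{eq:markov} satisfies (H1). For $T\in\mathcal T$, let $c_T$ be the speed given by Theorem \ref{th:markov}.

\begin{theo}\label{th:speed}
Assume {\rm (a)}, {\rm (b)} or {\rm (c)}. Then $\mathcal T$ is open and $T\mapsto c_T$ is continuous on $\mathcal T$. Moreover:
\begin{itemize}
\item[{\rm (i)}] If the averaged coefficients satisfy \eqref{eq:strong}, then $\mathcal T$ contains all small $T$, and $c_T\to c_0$ as $T\to0^+$, where $c_0$ is the speed of the averaged system.
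\item[{\rm (ii)}] If every $y\in E$ is strongly competitive, then $\mathcal T$ contains all large $T$, and $c_T\to c^*:=\int_Ec(y)\,\pi(dy)$ as $T\to+\infty$, where $c(y)$ is the speed of the system frozen at $y$.
\end{itemize}
\end{theo}

These are the limits found in \cite{DL} for periodic coefficients, where convergence rates are also given. We obtain them without rates, from a general continuity property of the speed with respect to the law of the environment (Proposition \ref{pr:cont}).

As an illustration, take the coefficients of \cite[Section 5.2]{DL}: $d_i=a_i=r_1=1$, $k_1=1/3$ and $k_2=2+4r_2/3$, with $r_2>3$ chosen so that $c_0c^*<0$. Drive them by the noisy phase. Then (a) holds, and $\Lambda_1=1-\bar r_2/3$ and $\Lambda_2=\bar r_2-\bar k_2$ are negative for every $T$. Hence $c_T$ passes continuously from $c_0$ to $c^*$, the winner changes, and the speed vanishes at some time scale.

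\medskip
{\bf Outline of this paper.} Section 2 rewrites \eqref{eq:main} as a cooperative system and collects linear estimates. Section 3 proves Theorem \ref{th:general} and Corollary \ref{cor:explicit}. Theorems \ref{th:markov} and \ref{th:speed} are proved in Sections 4 and 5.

\section{Preliminaries}
\subsection{The cooperative system}
Set $v_1=u_1/p_1$, $v_2=1-u_2/p_2$, $\alpha_i=a_ip_i$, $\beta_1=k_1p_2$ and $\beta_2=k_2p_1$. Writing $t$ for the argument $\theta_t\omega$, we obtain
\begin{equation}\label{eq:coop}
\partial_tv=D(t)\partial_{xx}v+g(t,v),\qquad
\left\{\begin{array}{l}g_1=v_1\big(\alpha_1(1-v_1)-\beta_1(1-v_2)\big),\\[3pt] g_2=(1-v_2)(\beta_2v_1-\alpha_2v_2),\end{array}\right.
\end{equation}
where $D={\rm diag}(d_1,d_2)$. Moreover, $\Lambda_i=\E(\alpha_i-\beta_i)$. The states $(0,p_2)$, $(p_1,0)$ and $(0,0)$ become $\zero=(0,0)$, $\one=(1,1)$ and $\mathbf e_0=(0,1)$. Coexistence states become measures on $\Omega\times(0,1)^2$.

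In Sections 2 and 3 we use only the following properties. The coefficients of \eqref{eq:coop} are $\F_0$-measurable with c\`adl\`ag paths, $0<d_-\le d_i\le d_+$ for constants $d_\pm$, and $\alpha_i,\beta_i$ are positive and integrable. Put $L=2(\alpha_1+\alpha_2+\beta_1+\beta_2)$. By the ergodic theorem, $\int_0^tL=t\,\E L+o(t)$ almost surely. The map $\theta_\tau$ is ergodic for all but countably many $\tau$. After a linear change of time, we may therefore assume in the proofs of these two sections that $\theta_n$ is ergodic for every integer $n\ge1$.

We use the maximum norm $|\cdot|$ on $\R^2$ and the associated matrix norm. Inequalities are componentwise, and a scalar compared with or added to a vector stands for that multiple of $\one$. Solutions are mild solutions with values in $[0,1]^2$. They are smooth in $x$ for $t>0$ and obey the comparison principle. We denote by $S_t=S_t^\omega$ the solution operator from time $0$ to time $t$. The reflection
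$$(\mathcal Rv)(x)=\big(1-v_2(-x),\,1-v_1(-x)\big)$$
turns \eqref{eq:coop} into the same system with the two indices exchanged. It preserves (H1) and (H2).

Let $J(t,v)$ be the Jacobian matrix of $g(t,\cdot)$, so that $J_{12}=\beta_1v_1$ and $J_{21}=\beta_2(1-v_2)$. A direct computation gives, for $v,w\in[0,1]^2$ and $y=v-w$,
\begin{equation}\label{eq:diff}
g(t,v)-g(t,w)=\big(J(t,w)+\Gamma(t,y)\big)y,\qquad \Gamma(t,y)={\rm diag}(\beta_1y_2-\alpha_1y_1,\ \alpha_2y_2-\beta_2y_1).
\end{equation}
Both $J$ and $J+\Gamma$ have nonnegative off-diagonal entries and norm at most $L$, and $\|\Gamma\|\le L|y|$. The fact that $\Gamma$ is diagonal will be used in Lemma \ref{lem:retreat}. For two solutions $v,w$ and constants $q,C,\lambda\ge0$, comparison gives
\begin{equation}\label{eq:basic}
v(s)-w(s)\le q+Ce^{-\lambda x}\ \Longrightarrow\ v(t)-w(t)\le e^{\int_s^tL}\big(q+Ce^{-\lambda x+\lambda^2d_+(t-s)}\big)\quad\hbox{for }t\ge s.
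\end{equation}

\subsection{Linear estimates}
\begin{lem}\label{lem:kernel}
Let $A(t)$ be a locally bounded matrix with nonnegative off-diagonal entries, and let $U(t,s)$ be its fundamental matrix. The $(i,j)$ entry of the fundamental solution of $\partial_tw=D(t)\partial_{xx}w+A(t)w$ equals $U_{ij}(t,s)$ times a mixture of centered Gaussian densities with variances in $[2d_-(t-s),2d_+(t-s)]$.
\end{lem}
\begin{proof}
Expand Duhamel's formula in powers of the off-diagonal part of $A$. Each term is an integral, with nonnegative weights, of centered Gaussian densities of variance $2\int_s^td_{i(\tau)}(\tau)\,d\tau$, where $i(\cdot)$ is a piecewise constant path of indices. Integrating in $x$ gives the corresponding expansion of $U$.
\end{proof}

Assume (H1), and fix $\mu$ with $0<3\mu<\min\{-\Lambda_1,-\Lambda_2,\E\alpha_1,\E\alpha_2\}$. For $\delta\in[0,1/2)$, let $B^0(t)$ and $B^1(t)$ be obtained from $J(t,\zero)$ and $J(t,\one)$ by adding $\delta L(t)$ to every entry. Then $\|B^j\|\le2L$. Also, $J(t,v)\le B^0(t)$ entrywise if $|v|\le\delta$, and $J(t,v)\le B^1(t)$ if $|\one-v|\le\delta$. Let $U^j(t,s)$ be the fundamental matrix of $B^j$.

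\begin{lem}\label{lem:decay}
There is $\delta>0$ such that, almost surely and for $j=0,1$,
$$\|U^j(t,s)\|\le e^{-3\mu(t-s)+o(t)}\quad\hbox{as }t\to+\infty,\hbox{ uniformly in }s\in[0,t].$$
\end{lem}
\begin{proof}
For $\delta=0$ the matrices $B^j$ are triangular, and their diagonal entries have means less than $-3\mu$. So their top Lyapunov exponents are less than $-3\mu$. By the subadditive ergodic theorem, $\E\log\|U^j(m,0)\|<-3\mu m$ for some integer $m$. Since $\big|\log\|U^j(m,0)\|\big|\le2\int_0^mL$, this inequality persists for small $\delta>0$ by dominated convergence. Split $[s,t]$ at the multiples of $m$ and apply the ergodic theorem for $\theta_m$. The two end pieces contribute $o(t)$ to the logarithm.
\end{proof}

We fix this $\delta$ and set
$$K^*(\omega)=\max_{j=0,1}\,\sup_{t\ge0}e^{2\mu t}\|U^j(t,0)\|<\infty .$$
By comparison, every kinetic solution $z$ in $[0,1]^2$ satisfies
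\begin{equation}\label{eq:basin}
|z(0)|\le\delta/K^*(\omega)\ \Longrightarrow\ |z(t)|\le\delta e^{-2\mu t}\quad\hbox{for }t\ge0,
\end{equation}
and the same holds with $\one-z$ in place of $z$.

\subsection{The position of the leading edge}
Let $\M$ be the set of nonincreasing functions $\R\to[0,1]^2$, with the topology of $L^1_{\rm loc}$. It is compact and metrizable. For $t>0$, the map $S_t$ preserves $\M$, and convergence of the data in $\M$ implies locally uniform convergence of the images. For $\lambda>0$, define
$$Z(f)=\frac1\lambda\log\,\mathop{\rm ess\,sup}_{x\in\R}e^{\lambda x}|f(x)|,\qquad \M_\lambda=\{f\in\M:f\le e^{-\lambda x}\}.$$
By \eqref{eq:basic} with $w=\zero$,
\begin{equation}\label{eq:b}
Z(S_1f)\le Z(f)+b(\omega),\qquad b=\frac1\lambda\int_0^1(L+\lambda^2d_+)\,dt .
\end{equation}
So this position has an integrable bound on its forward jumps, although it may jump far backward. Let $\bar U$ be the fundamental matrix of $J(t,\zero)$, so that $\bar U\le U^0$. Put
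$$M_n=e^{\lambda^2d_+n}\|\bar U(n,0)\|,\qquad \zeta_n(f)=\max\big\{Z(S_nf),\ \lambda^{-1}\log M_n\big\}.$$

\begin{lem}\label{lem:usc}
For each $\omega$ and $n\ge1$, the function $\zeta_n$ is upper semicontinuous on $\M_\lambda$.
\end{lem}
\begin{proof}
For $f\in\M_\lambda$, \eqref{eq:basic} gives $|S_tf|\le Ce^{-\lambda x}$ for $0\le t\le n$. By \eqref{eq:diff}, $g(t,v)\le J(t,\zero)v+L|v|^2$. Hence
$$S_nf\le M_ne^{-\lambda x}+C'e^{-2\lambda x},$$
with $C'$ independent of $f$. Thus $e^{\lambda x}|S_nf|$ is at most $M_n+C'e^{-\lambda R}$ for $x\ge R$, and at most $e^{-\lambda R}$ for $x\le-R$. Its maximum over $[-R,R]$ is continuous in $f$. Letting $R\to\infty$ proves the claim.
\end{proof}

\section{Proof of Theorem \ref{th:general}}
We first construct a front on an extension of $\Omega$. We then prove that it attracts all front-like solutions, and deduce that it is a function of $\omega$ alone.

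\subsection{Existence of a stationary front}
Let $\hat\Omega=\Omega\times(\M\times[-\infty,+\infty])^{\Z}$. We write its points as $\ho=(\omega,(f_n,\xi_n)_{n\in\Z})$ and set
$$\Theta\ho=(\theta_1\omega,(f_{n+1},\xi_{n+1})_{n\in\Z}).$$
A \emph{stationary profile} is a $\Theta$-invariant probability measure $\Q$ on $\hat\Omega$, with marginal $\PP$, under which $\xi_0$ is integrable and
\begin{equation}\label{eq:step}
f_1=(S_1^\omega f_0)(\cdot+\xi_0)\quad\hbox{almost surely}.
\end{equation}
For such a measure we write
$$V(t)=S_t^\omega f_0,\qquad Z_n=\xi_0+\dots+\xi_{n-1},\qquad c=\lim_{n\to\infty}Z_n/n .$$
Then $V(n,x)=f_n(x-Z_n)$ and $\E_\Q c=\E_\Q\xi_0$. The limits $V(t,\pm\infty)$ solve the kinetic system. A \emph{stationary front} is an ergodic stationary profile with $f_0(-\infty)=\one$ and $f_0(+\infty)=\zero$.

\begin{prop}\label{pr:exist}
Under {\rm (H1)} and {\rm (H2)}, a stationary front exists.
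\end{prop}

The idea comes from the counter-propagation condition of \cite{FZ}. The leading and trailing edges of a solution cannot both move toward its middle at a positive speed, whereas an edge that borders an unstable state must do so. Fix $\lambda>0$ with $\lambda^2d_+\le\mu$.

\begin{lem}\label{lem:limit}
For \eqref{eq:coop} or for its reflection, there is a stationary profile $\Q$ such that:
\begin{itemize}
\item[{\rm (i)}] $\E_\Q\xi_0\ge0$;
\item[{\rm (ii)}] almost surely, $f_0\in\M_\lambda$ and $Z_n\le\zeta_n(f_0)$ for all $n\ge1$;
\item[{\rm (iii)}] $\E_\Q[F(f_0)G(\omega)]=\E_\Q[F(f_0)\E(G\,|\,\F_0)]$ for all bounded measurable $F$ and $G$.
\end{itemize}
\end{lem}
\begin{proof}
Let $H$ equal $\one$ for $x<0$ and $\zero$ for $x>0$. Set $v(n)=S_nH$, $X_n=Z(v(n))$ and $\tilde X_n=Z(\mathcal Rv(n))$. For every $x$,
$$1\le e^{-\lambda(x-X_n)}+e^{\lambda(x+\tilde X_n)} .$$
Taking $x=(X_n-\tilde X_n)/2$ gives $X_n+\tilde X_n\ge-2\lambda^{-1}\log2$. Together with \eqref{eq:b}, this shows that $X_n$ and $\tilde X_n$ are integrable. After a reflection if necessary, it also shows that $\limsup_N\E X_N/N\ge0$.

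For $n\ge0$ put $f_n=v(n,\cdot+X_n)$ and $\xi_n=X_{n+1}-X_n$. For $n<0$ put $(f_n,\xi_n)=(H,0)$. This defines a random point $\ho$. Let $\Q_N$ be the average of the laws of $\Theta^n\ho$ over $0\le n<N$. Each $\Q_N$ has marginal $\PP$, and $\E_{\Q_N}\xi_0=\E X_N/N$.

We use two standard facts about measures with a fixed marginal on the product of $\Omega$ with a compact metric space \cite{CRV}. First, every sequence has a subsequence along which the integrals of all bounded functions that are measurable in $\omega$ and continuous in the second variable converge. Second, let $F$ be jointly measurable, upper semicontinuous in the second variable, and bounded above by an integrable function of $\omega$. Then, along such a subsequence with limit $\Q$,
$$\limsup_N\E_{\Q_N}F\le\E_\Q F .$$
Choose the subsequence so that $\E X_N/N$ also tends to its upper limit. Composition with $\Theta$ preserves the first class of test functions and changes their $\Q_N$-integrals by $O(1/N)$. So $\Q$ is $\Theta$-invariant.

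The following conditions hold $\Q_N$-almost surely:
\begin{itemize}
\item $\xi_n\le b(\theta_n\omega)$ for all $n\ge0$;
\item either $\xi_0=-\infty$ or \eqref{eq:step} holds;
\item $f_0\in\M_\lambda$ and $\xi_0+\dots+\xi_{n-1}\le\zeta_n(f_0)$ for all $n\ge1$.
\end{itemize}
For each $\omega$ they define a closed set, by Lemma \ref{lem:usc}. They therefore hold $\Q$-almost surely. The second fact, applied to $F=\min\{\xi_0,b\}$, gives $\E_\Q\xi_0\ge0$. In particular, $\xi_0$ is integrable and \eqref{eq:step} holds.

Finally, $v(n,\cdot+X_n)$ is an $\F_0$-measurable function of $\theta_n\omega$. Hence (iii) holds for each $\Q_N$. It passes to the limit for continuous $F$, and then extends to all bounded measurable $F$.
\end{proof}

The next lemma says that a profile whose left limit is unstable must move to the left. Its proof uses an average growth rate in the manner of stochastic persistence theory \cite{SBA}.

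\begin{lem}\label{lem:retreat}
Let $\Q$ be a stationary profile with $f_0(+\infty)=\zero$. Let $z(t)=V(t,-\infty)$, and let $U_z$ be the fundamental matrix of $J(t,z(t))$. Then $c<0$ almost surely on the event
$$\chi:=\liminf_{t\to\infty}t^{-1}\log|U_z(t,0)z(0)|>0 .$$
\end{lem}
\begin{proof}
Suppose that $\chi>0$ and $c\ge0$ at a typical point $\ho$. Choose an integer $m\ge2/d_-$ with $m\chi>\log4$. Choose $x_0$ with $V(0,x_0)\le z(0)/2$, and set
$$y_k=z(km)-V(km,x_0-k)\ge\zero,\qquad \ell_k=\int_{km}^{(k+1)m}L .$$
Let $\tilde v$ be the solution that, at time $km$, equals $z(km)$ for $x<x_0-k$ and $z(km)-y_k$ for $x\ge x_0-k$. Since $V$ is nonincreasing in $x$, we have $V\le\tilde v\le z$ for $t\ge km$.

On $[km,(k+1)m]$, the function $w=z-\tilde v$ satisfies $|w|\le\min\{1,|y_k|e^{\ell_k}\}$. Since $\Gamma$ in \eqref{eq:diff} is diagonal, it also satisfies
$$\partial_tw\ge D\partial_{xx}w+J(t,z)w-L(t)\|w(t)\|_\infty\,w .$$
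A centered Gaussian variable of variance at least $2d_-m\ge4$ exceeds $1$ with probability at least $1/4$. Lemma \ref{lem:kernel} therefore gives
\begin{equation}\label{eq:yk}
y_{k+1}\ge\tfrac14e^{-\varepsilon_k}U_z((k+1)m,km)\,y_k,\qquad\varepsilon_k=\ell_k\min\{1,|y_k|e^{\ell_k}\}.
\end{equation}

Since $c\ge0$, we have $x_0-k-Z_{km}\to-\infty$. For every $R$ and all large $k$, it follows that $\varepsilon_k\le F_R(\Theta^{km}\ho)$, where
$$F_R=\ell_0\min\big\{1,\ |f_0(-\infty)-f_0(-R)|e^{\ell_0}\big\}.$$
As $R\to\infty$, the functions $F_R$ decrease to $0$, and they are dominated by the integrable function $\ell_0$. The ergodic theorem for $\Theta^m$ then yields $\varepsilon_0+\dots+\varepsilon_{n-1}=o(n)$. This holds almost surely for all integers $m$ at once. Iterating \eqref{eq:yk}, we obtain
$$y_n\ge\tfrac12\,4^{-n}e^{-o(n)}U_z(nm,0)z(0).$$
The right-hand side is unbounded, which contradicts $|y_n|\le1$.
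\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pr:exist}}]
A stationary front of the reflected system gives one of \eqref{eq:coop}. So we may take $\Q$ as in Lemma \ref{lem:limit}. The sequence $z(n)=f_n(-\infty)$ is stationary.

The edges $\{z_1=0\}$ and $\{z_2=1\}$ of the square are invariant under the kinetic system, and nonconstant solutions on them are strictly monotone. Every solution that starts off these edges enters $(0,1)^2$ immediately. By recurrence, almost surely one of the following four invariant events occurs:
$$z\equiv\zero,\qquad z\equiv\mathbf e_0,\qquad z(0)\in(0,1)^2,\qquad z\equiv\one .$$
We show that $c<0$ almost surely on the first three.

If $z\equiv\zero$, then $f_0=\zero$. Lemma \ref{lem:limit} (ii) gives $Z_n\le\lambda^{-1}\log M_n$, so $c\le-2\mu/\lambda$ by Lemma \ref{lem:decay}.

If $z\equiv\mathbf e_0$, then $J(t,z)={\rm diag}(\alpha_1,\alpha_2)$. Hence $\chi=\E\alpha_2>0$, and Lemma \ref{lem:retreat} applies.

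Suppose that the third event has positive probability, and let $\mm_0$ be the law of $(\omega,z(0))$ conditioned on it. This measure is invariant under the time-one map of the kinetic skew-product flow. Its marginal is $\theta_1$-invariant and absolutely continuous with respect to $\PP$, so it equals $\PP$. By Lemma \ref{lem:limit} (iii), $\mm_0$ satisfies \eqref{eq:nonant}. So do its images under the flow at times $s\in[0,1]$, because the coefficients are adapted. Their average over $s$ is a non-anticipating coexistence state. The top Lyapunov exponent is constant along orbits, so (H2) shows that it is positive $\mm_0$-almost everywhere. Since $U_z$ is a nonnegative matrix and $z(0)$ has positive entries, this exponent equals $\chi$. Lemma \ref{lem:retreat} applies again.

Since $\E_\Q c\ge0$, the event $z\equiv\one$ has positive probability. Condition $\Q$ on this event and decompose it into ergodic components. As $\PP$ is ergodic for $\theta_1$, almost every component has marginal $\PP$. Almost every component is therefore a stationary front.
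\end{proof}

\subsection{Uniqueness and stability}
Fix a stationary front $\Q$. Its speed $c$ is constant, and from now on only (H1) is needed. By \eqref{eq:step} at index $-1$, the solution $V$ is smooth in $x$ up to $t=0$. The functions $w_i=-\partial_xV_i$ are nonnegative, have integral $1$, and satisfy
\begin{equation}\label{eq:w}
\partial_tw_i\ge d_i\partial_{xx}w_i-Lw_i .
\end{equation}
Hence they are positive. The vector $w$ solves the linearized system. Comparing it with the system whose matrix has all entries equal to $L$, and using Lemma \ref{lem:kernel}, we get
\begin{equation}\label{eq:grad}
\|\partial_xV(t)\|_\infty\le C\exp\Big(2\int_{t-1}^tL\Big)=e^{o(t)} .
\end{equation}

\begin{lem}\label{lem:cone}
Almost surely, for every $\varepsilon>0$, we have $V(t,ct+\varepsilon t)\to\zero$ and $V(t,ct-\varepsilon t)\to\one$ as $t\to+\infty$.
\end{lem}
\begin{proof}
Choose constants $K_0$ and $R$ such that the event $G=\{K^*\le K_0,\ |f_0(R)|\le\delta/K_0\}$ has positive probability. Let $\varepsilon\in(0,1/2)$. By the ergodic theorem, for every large $t$ there is an integer $n\in[(1-2\varepsilon)t,(1-\varepsilon)t]$ with $\Theta^n\ho\in G$. Then
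$$V(n,x)\le\delta/K_0+e^{-(x-Z_n-R)} .$$
Compare $V$ with the kinetic solution that equals $(\delta/K_0)\one$ at time $n$. By \eqref{eq:basic} and \eqref{eq:basin},
$$V(t,x)\le\delta e^{-2\mu\varepsilon t}+\exp\Big(-(x-Z_n-R)+\int_n^t(L+d_+)\Big).$$
The right-hand side tends to $0$ at $x=ct+C_1\varepsilon t$, where $C_1=2(|c|+\E L+d_+)+1$. Since $\varepsilon$ is arbitrary, the first limit follows. The second follows by reflection.
\end{proof}

Write $V^a(t,x)=V(t,x-a)$. The next lemma adapts the sub- and super-solutions of Fife and McLeod \cite{FM}; compare \cite[Lemma 2.4]{DL}. Here the front may widen and flatten as time goes on. The point is that its slope decays more slowly than any exponential, while the perturbation decays exponentially.

\begin{lem}\label{lem:FM}
There is an almost surely finite random variable $K(\ho)\ge1$ such that, for $0<q\le1/K$, every solution $v$ and all $t\ge0$,
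$$v(0)\le V(0)+q\ \Longrightarrow\ v(t)\le V^{Kq}(t)+Kqe^{-\mu t},$$
$$v(0)\ge V(0)-q\ \Longrightarrow\ v(t)\ge V^{-Kq}(t)-Kqe^{-\mu t}.$$
\end{lem}
\begin{proof}
By reflection, it suffices to prove the first implication. Let $C_0=\E L+(|c|+3)^2/(4d_-)$, and fix $\varepsilon\in(0,1)$ with $C_0\varepsilon<\mu$.

Let $t$ be large and $s=(1-\varepsilon)t$. By Lemma \ref{lem:cone}, $w_i(s,\cdot)$ has mass at least $1/2$ in $\{|x-cs|\le\varepsilon s\}$. For $|x-ct|\le2\varepsilon t$, inequality \eqref{eq:w} gives
$$w_i(t,x)\ge\frac{e^{-\int_s^tL}}{2\sqrt{4\pi d_+\varepsilon t}}\exp\Big(-\frac{(|c|+3)^2\varepsilon t}{4d_-}\Big)=e^{-C_0\varepsilon t+o(t)} .$$
Together with Lemma \ref{lem:cone} and the positivity of $w_i$ on compact sets, this provides random numbers $R\ge1$ and $\kappa>0$ such that, for all $t\ge0$,
\begin{equation}\label{eq:zones}
\left\{\begin{array}{ll}
V\le\delta/2&\hbox{if }x-ct\ge\varepsilon t+R,\\[2pt]
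V\ge1-\delta/2&\hbox{if }x-ct\le-\varepsilon t-R,\\[2pt]
-\partial_xV\ge\kappa e^{-\mu t}&\hbox{if }|x-ct|\le\varepsilon t+R+2 .
\end{array}\right.
\end{equation}

Let $\rho:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Set
$$\psi(t,x)=\rho(x-ct)\,U^1(t,0)\one+(1-\rho(x-ct))\,U^0(t,0)\one .$$
Then $\psi(0,\cdot)=\one$ and $\zero\le\psi\le K^*e^{-2\mu t}$. For some finite $C_2=C_2(\ho)$,
$$|\partial_t\psi-D\partial_{xx}\psi|+L|\psi|\le C_2(1+L)e^{-2\mu t}.$$
Define
$$h(t)=\frac{C_2}{\kappa}\int_0^t(1+L(s))e^{-\mu s}\,ds .$$
This function is bounded, because $\int_0^tL=O(t)$. Take $K\ge\max\{\sup h,\,2K^*/\delta\}$ and $0<q\le1/K$. Put
$$P(t,x)=V(t,x-qh(t)),\qquad \bar V=P+q\psi,\qquad \bar P=\min\{\bar V,\one\}.$$
Then $0\le qh\le1$ and $q\psi\le\delta/2$. Moreover,
\begin{equation}\label{eq:resid}
\partial_t\bar V-D\partial_{xx}\bar V-g(t,\bar P)=-qh'\partial_xP+q(\partial_t\psi-D\partial_{xx}\psi)-\big(g(t,\bar P)-g(t,P)\big).
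\end{equation}
We claim that the $i$th component of \eqref{eq:resid} is nonnegative wherever $\bar V_i<1$.

If $|x-ct|\le\varepsilon t+R+1$, the first term on the right is at least $qC_2(1+L)e^{-2\mu t}$, by \eqref{eq:zones}. It dominates the other two terms.

Otherwise, $P$ and $\bar P$ both lie within $\delta$ of $\zero$ or both lie within $\delta$ of $\one$. Put $j=0$ or $j=1$ accordingly. Then $\psi=U^j(t,0)\one$ and $\partial_t\psi-D\partial_{xx}\psi=B^j\psi$. We have $\zero\le\bar P-P\le q\psi$, with equality on the right in the $i$th component. Therefore
$$g_i(t,\bar P)-g_i(t,P)\le q(B^j\psi)_i .$$
Since $-qh'\partial_xP\ge\zero$, the claim follows.

We also have $g_i(t,v)\le0$ whenever $v_i=1$. Thus $\bar P$ is a generalized super-solution, and comparison gives $v\le\bar V\le V^{Kq}+Kqe^{-\mu t}$. We may take for $K$ the least integer for which both implications hold, which is a measurable choice.
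\end{proof}

By stationarity and translation invariance, Lemma \ref{lem:FM} applies to each $V^a$ from each integer time $n$, with constant $K(\Theta^n\ho)$. We say that a solution $v$ is \emph{$(a,b,q)$-trapped} at time $t$ if
$$V^a(t)-q\le v(t)\le V^b(t)+q .$$
We now apply the squeezing technique of Chen \cite{Ch} at favorable random times.

\begin{lem}\label{lem:squeeze}
For every $A\ge1$ there are an event $G$ with $\Q(G)>0$ and constants $\kappa,\vartheta\in(0,1)$ with the following property. Suppose that $\Theta^n\ho\in G$, that $0<h=b-a\le A$, and that $v$ is $(a,b,\vartheta h)$-trapped at time $n$. Then there are $a'$ and $b'$, with $b'-a'=(1-\kappa)h$ and $|a'-a|\le h$, such that $v$ is $(a',b',he^{-\mu(t-n-1)})$-trapped at every time $t\ge n+1$.
\end{lem}
\begin{proof}
We may assume that $n=0$ and $a=0$. Write $q=\vartheta h$, $K_1=K(\Theta\ho)$ and $C=e^{\int_0^1L}$. Since $\partial_xV(1,x)\to\zero$ as $|x|\to\infty$, we can choose $R=R(\ho)>A$ such that
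$$|\partial_xV(1,x)|\le1/(2K_1)\quad\hbox{for }|x|\ge R-A .$$

The sum of the two functions $v-V$ and $V^h-v$ is $V^h-V$. At $t=0$, the first component of this sum is at least $\gamma_0h$ on $[0,1]$, where $\gamma_0=\min_{[-A,1]}w_1(0,\cdot)>0$. Hence one of the two functions, which we call $y$, satisfies $\int_0^1y_1(0,x)\,dx\ge\gamma_0h/2$.

By \eqref{eq:diff}, the function $\hat y=y+qe^{\int_0^tL}$ is nonnegative and satisfies
$$\partial_t\hat y_1-d_1\partial_{xx}\hat y_1+L\hat y_1\ge0,\qquad
\partial_t\hat y_2-d_2\partial_{xx}\hat y_2+L\hat y_2\ge\beta_2(1-V_2^A)\hat y_1 .$$
The coefficient $\beta_2(1-V_2^A)$ is positive and does not depend on $v$ or $h$. Applying the heat kernel to the first inequality and then to the second, we find $\gamma_1=\gamma_1(\ho,A)>0$ such that
\begin{equation}\label{eq:gain}
y(1,x)\ge\gamma_1h-Cq\quad\hbox{for }|x|\le R .
\end{equation}
Moreover, $v$ is $(0,h,Cq)$-trapped at time $1$, by \eqref{eq:basic}.

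Choose constants $0<\gamma_*\le1/A$ and $C_*\ge1$ such that the event
$$G=\big\{\gamma_1\ge\gamma_*\|\partial_xV(1)\|_\infty,\ K_1\le C_*,\ C\le C_*\big\}$$
has positive probability. Put $\vartheta=\gamma_*/(8C_*^2)$, $\kappa=\gamma_*/4$ and $\tau=\gamma_*h\le\min\{1,h\}$. On $G$ we have $K_1Cq\le\tau/8$.

Suppose that $y=v-V$. At time $1$, the difference $V^\tau-V$ is at most $\gamma_1h$ for $|x|\le R$, and at most $\tau/(2K_1)$ elsewhere. So \eqref{eq:gain} gives
$$v(1)\ge V^\tau(1)-q',\qquad q'=Cq+\tau/(2K_1),\qquad K_1q'\le5\tau/8 .$$
Apply Lemma \ref{lem:FM} at time $1$ to this bound and to the bound $v(1)\le V^h(1)+Cq$. It shows that $v$ is $(3\tau/8,\,h+\tau/8,\,\tau e^{-\mu(t-1)})$-trapped for $t\ge1$.

If $y=V^h-v$, the same argument gives the triple $(-\tau/8,\,h-3\tau/8,\,\tau e^{-\mu(t-1)})$. In both cases the new gap is $h-\tau/4=(1-\kappa)h$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:general}}]
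{\it Step 1: exponential attraction.} Let $v$ be a solution with
$$\limsup_{x\to+\infty}|v(0,x)|<1/K,\qquad \limsup_{x\to-\infty}|\one-v(0,x)|<1/K .$$
Then $v$ is $(a,b,1/K)$-trapped at time $0$ for some $a<b$. By Lemma \ref{lem:FM}, it is $(a-1,b+1,e^{-\mu t})$-trapped for all $t\ge0$. Take an integer $A\ge b-a+2$, and apply Lemma \ref{lem:squeeze} at finitely many sufficiently late visits to $G$. This reduces the gap to some $h_0\le1$, with an error that tends to $0$ as $t\to\infty$.

Now use Lemma \ref{lem:squeeze} with $A=1$. Fix an integer $m\ge1$ with $e^{-\mu(m-1)}\le\vartheta(1-\kappa)$. Let $n_0$ be a sufficiently late visit to $G$, and let $n_{k+1}$ be the first visit at or after time $n_k+m$. By the ergodic theorem, $\limsup_k n_k/k\le m/\Q(G)$.

By induction, $v$ is $(a_k,b_k,\vartheta h_k)$-trapped at time $n_k$, where $h_k=b_k-a_k=(1-\kappa)^kh_0$ and $|a_{k+1}-a_k|\le h_k$. It is also $(a_{k+1},b_{k+1},h_k)$-trapped for all $t\ge n_k+1$. Thus $a_k$ and $b_k$ converge geometrically to a common limit $x_0$. Using \eqref{eq:grad}, we obtain
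\begin{equation}\label{eq:conv}
\|v(t)-V^{x_0}(t)\|_\infty\le Ce^{-\nu t}
\end{equation}
with a deterministic $\nu>0$.

{\it Step 2: the front depends only on the past of $\omega$.} Put ${\rm dist}(f,\tilde f)=\inf_a\|f-\tilde f(\cdot-a)\|_\infty$. For a continuous, strictly decreasing $f$ with limits $\one$ and $\zero$, let $Nf$ be the translate whose first component equals $1/2$ at $x=0$.

By \eqref{eq:conv}, ${\rm dist}(S_n^\omega H,f_n)\to0$ almost surely. By $\Theta$-invariance, ${\rm dist}(S_n^{\theta_{-n}\omega}H,f_0)\to0$ in probability. Since $f_0$ is strictly decreasing and uniformly continuous, $NS_n^{\theta_{-n}\omega}H$ converges uniformly to $Nf_0$, in probability. The approximating functions are $\F_0$-measurable. Hence $Nf_0=\Phi(\omega)$ almost surely, for some $\F_0$-measurable $\Phi$.

By \eqref{eq:step}, $S_1^\omega\Phi(\omega)$ is a translate of $\Phi(\theta_1\omega)$. The constant $K$ is unchanged by translations of $V$, so it too is a function of $\omega$.

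{\it Step 3: uniqueness.} Let $\tilde\Phi$ be a measurable family of continuous profiles with limits $\one$ and $\zero$, such that $S_1^\omega\tilde\Phi(\omega)$ is almost surely a translate of $\tilde\Phi(\theta_1\omega)$. By \eqref{eq:conv}, the stationary sequence ${\rm dist}(\tilde\Phi(\theta_n\omega),\Phi(\theta_n\omega))$ tends to $0$. It therefore vanishes almost surely. The infimum defining it is attained, because both profiles connect $\one$ to $\zero$. So $\tilde\Phi(\omega)$ is a translate of $\Phi(\omega)$.

{\it Step 4: conclusion.} For fixed $t\ge0$, Step 3 applies to $\tilde\Phi(\omega)=S_t^{\theta_{-t}\omega}\Phi(\theta_{-t}\omega)$. Thus, almost surely,
$$S_t^\omega\Phi(\omega)=\Phi(\theta_t\omega)(\cdot-X(t,\omega)),$$
where $X(t,\omega)$ is the point at which the first component of the left-hand side equals $1/2$. Lemma \ref{lem:cone} gives $X(t,\omega)/t\to c$. The profile $\phi=(p_1\Phi_1,\,p_2(1-\Phi_2))$ has all the stated properties.
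\end{proof}

\begin{rmk}\label{rem:nec}\rm
Condition (H1) is necessary for the existence of an exponentially stable wave. Take an initial datum whose limit at $+\infty$ is a small positive vector. Then the kinetic solution $z(t)=v(t,+\infty)$ decays exponentially. Since $(\log z_1)'=\alpha_1-\beta_1+O(L|z|)$, we get $\Lambda_1=\lim t^{-1}\log z_1(t)<0$. By reflection, $\Lambda_2<0$.
\end{rmk}

\begin{proof}[Proof of Corollary {\rm\ref{cor:explicit}}]
For \eqref{eq:ito}, let $\theta_t$ be the Wiener shift, let $\F_0$ be generated by the increments before time $0$, and set
$$\frac1{p_i(t)}=a_i\int_{-\infty}^t e^{-\rho_i(t-s)-\sigma_i(W_i(t)-W_i(s))}\,ds .$$
By Dufresne's identity \cite{Du}, $\E p_i=\rho_i/a_i$. The logistic equation and the ergodic theorem then give $\log p_i(t)=o(t)$. By It\^o's formula, the change of variables of Section 2.1 turns \eqref{eq:ito} into \eqref{eq:coop}, with $\E\alpha_i=\rho_i$. The inequalities in (ii) are exactly (H1), so they are necessary by Remark \ref{rem:nec}.

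For sufficiency, note that in both (i) and (ii) the constant $s=\E\alpha_1/\E\alpha_2$ satisfies $\alpha_1<s\beta_2$ and $s\alpha_2<\beta_1$. Taking means gives (H1). To verify (H2), let $z$ be a trajectory of a coexistence state, and let $w$ be a positive solution of the linearized kinetic system. The functions $y_1=w_1/z_1$ and $y_2=w_2/(1-z_2)$ satisfy
$$y_1'=-\alpha_1z_1y_1+\beta_1(1-z_2)y_2,\qquad y_2'=\beta_2z_1y_1-\alpha_2(1-z_2)y_2 .$$
Hence
$$(y_1+sy_2)'\ge\min\big\{(s\beta_2-\alpha_1)z_1,\ s^{-1}(\beta_1-s\alpha_2)(1-z_2)\big\}\,(y_1+sy_2).$$
The minimum is a positive stationary process, so $y_1+sy_2$ grows exponentially. By recurrence, $z_1$ and $1-z_2$ are bounded below along a sequence of times tending to infinity. The top Lyapunov exponent is therefore positive, and Theorem \ref{th:general} applies.
\end{proof}

\section{Proof of Theorem \ref{th:markov}}
In view of Theorem \ref{th:general} and Remark \ref{rem:nec}, it remains to show that (H1) implies (H2). We work with the kinetic system in the original variables $u$. To shorten notation we write $Y_t$ for $Y_{t/T}$, and we let $\PP_y$ be the law of this process started at $y$. Both processes (I) and (II) have the following standard properties.
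\begin{itemize}
\item[(P1)] For every $y$, the measure $\pi$ is absolutely continuous with respect to the law of $Y_1$ under $\PP_y$.
\item[(P2)] Let $\gamma:[0,t_1]\to E$ be a step function, and let $\varepsilon>0$. For every $y$, with positive $\PP_y$-probability, $Y_t$ is within $\varepsilon$ of $\gamma(t)$ outside a set of times of measure $\varepsilon$.
\end{itemize}

A \emph{switched trajectory} is obtained by following finitely many frozen kinetic systems in succession. Call a point of $(0,\infty)^2$ \emph{steerable} if some switched trajectory from it converges to a semi-trivial equilibrium of the last system used. The next lemma follows the accessibility argument of \cite{BL}.

\begin{lem}\label{lem:steer}
Let {\rm (H1)} hold, and let $u(0)$ be steerable. Then, for every $y\in E$, with positive $\PP_y$-probability one component of $u(t)$ tends to $0$.
\end{lem}
\begin{proof}
By symmetry, we may assume that the switched trajectory converges to a point $(0,r_2/a_2)$. Let $\gamma_2=\frac12\min_E(r_2/a_2)$, so that $\gamma_2<p_2$. Let $h_\varepsilon(y)$ be the $\PP_y$-probability that the solution starting at $(\varepsilon,\gamma_2)$ has first component tending to $0$.

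In the stationary environment, the point $(0,\gamma_2)$ corresponds to $z(0)=(0,1-\gamma_2/p_2)$. The solution from this point obeys $z_2'=-\alpha_2z_2(1-z_2)$ and tends to $\zero$. Almost surely, $K^*(\theta_n\omega)$ is bounded along a subsequence. So \eqref{eq:basin} and continuous dependence show that the basin of $\zero$ is open in $[0,1]^2$. It follows that $\int h_\varepsilon\,d\pi\to1$ as $\varepsilon\to0$. Fix $\varepsilon>0$ such that $\int h_\varepsilon\,d\pi>0$ and $k_2\varepsilon<r_2/2$ on $E$.

By (P2) and continuous dependence, there is a time $t_1$ such that, with positive $\PP_y$-probability,
$$u_1(t_1)<\varepsilon e^{-\max r_1},\qquad u_2(t_1)>\gamma_2 .$$
On this event, $u_1\le\varepsilon$ on $[t_1,t_1+1]$. Also $u_2\ge\gamma_2$ on this interval, because $u_2'>0$ whenever $u_2=\gamma_2$ and $u_1\le\varepsilon$. By (P1), we have $h_\varepsilon(Y_{t_1+1})>0$ with positive conditional probability. The Markov property and the comparison principle for competitive systems complete the proof.
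\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:markov}}]
Let $\mm$ be a non-anticipating coexistence state. By \eqref{eq:nonant}, conditionally on the past and on $u(0)$, the future of $Y$ has law $\PP_{Y_0}$. By recurrence, $\mm$-almost surely neither component of $u(t)$ tends to $0$. Lemma \ref{lem:steer} therefore shows that $u(0)$ is almost surely not steerable.

Under (b), every point is steerable. So no such $\mm$ exists, and (H2) holds.

Under (a) or (c), fix a strongly competitive $y_0$; in case (c), take the one in the hypothesis. Let $\K$ be the set of points all of whose switched trajectories remain in $\Sigma_{y_0}$. This set is closed in $(0,\infty)^2$ and forward invariant under every frozen system. Every point outside $\K$ is steerable. By stationarity and continuity, $\mm$-almost surely
$$u(t)\in\K\quad\hbox{for all }t\ge0 .$$
In particular, $\K$ is not empty. Following the system frozen at $y_0$, we see that $e_{y_0}\in\K$. Every frozen vector field is then tangent to $\Sigma_{y_0}$ at $e_{y_0}$. This is impossible under (c), so (H2) holds in that case as well.

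It remains to treat (a). Here $\mm$ may exist, and we prove that it is linearly unstable. The closure of $\Sigma_{y_0}$ meets the axes only at the origin, so no frozen trajectory in $\K$ converges to a semi-trivial equilibrium. Hence $\K\subset\Sigma_y$ for every $y$, and $\K$ contains the arc that joins any of its points to $e_y$. Since the saddles are not all equal, $\K$ is a nondegenerate arc of $\Sigma_{y_0}$ that contains all of them.

In the coordinates $x_i=\log u_i$, write this arc as $x_2=s(x_1)$, with $s$ smooth. Fix $y\in E$ and write $e_y=(e_1,e_2)$. The frozen system reads $x_i'=f_i$, where
$$f_1=a_1(e_1-u_1)+k_1(e_2-u_2),\qquad f_2=k_2(e_1-u_1)+a_2(e_2-u_2).$$
Forward invariance of $\K$ means that
$$G:=f_2-s'(x_1)f_1=0\quad\hbox{on }\K .$$
Let $u\in\K\setminus\{e_y\}$, and let $\varrho>0$ be the slope of the chord from $u$ to $e_y$ in the $u$-plane. Then
$$f_1=(a_1+k_1\varrho)(e_1-u_1),\qquad k_1f_2-a_2f_1=(k_1k_2-a_1a_2)(e_1-u_1).$$
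Since $f_2=s'f_1$, and since \eqref{eq:strong} implies $k_1k_2>a_1a_2$, we obtain
\begin{equation}\label{eq:normal}
k_1s'-a_2=\frac{k_1k_2-a_1a_2}{a_1+k_1\varrho}>0 .
\end{equation}
By continuity, \eqref{eq:normal} also holds at $u=e_y$, with $\varrho$ the slope of the tangent. It therefore holds on all of $\K$, for every $y$.

Let $(w_1,w_2)$ solve the linearization along $u(t)$ in the coordinates $(x_1,x_2)$, and put $n=w_2-s'(x_1(t))w_1$. Differentiating the identity $G=0$ along the arc gives $\partial_{x_1}G=-s'\partial_{x_2}G$. Hence
$$n'=\partial_{x_1}G\,w_1+\partial_{x_2}G\,w_2=\partial_{x_2}G\;n=u_2\big(k_1(Y_t)s'(x_1)-a_2(Y_t)\big)n .$$
By \eqref{eq:normal}, the coefficient is a positive stationary process. If $n(0)\ne0$, then $|n|$ grows exponentially, by the ergodic theorem. By recurrence, $u(t)$ returns to a compact subset of $\K$ at arbitrarily large times. At these times $|n|$ is bounded by a fixed multiple of the norm of the linearized solution in the variables $u$. The top Lyapunov exponent is therefore positive, which proves (H2).
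\end{proof}

\begin{rmk}\label{rem:constant}\rm
Suppose that every $y$ is strongly competitive and that $e_y\equiv e$. The same proof shows that $\K$ is either a nondegenerate arc or the single point $e$. So the conclusion of Theorem \ref{th:markov} remains true whenever the common equilibrium $e$ has a positive top Lyapunov exponent. We make no claim when it does not.
\end{rmk}

\section{Proof of Theorem \ref{th:speed}}
Fix a compact interval $I\subset(0,\infty)$. Let $\mathcal X$ be the set of measurable paths
$$t\mapsto(d_1,d_2,\alpha_1,\alpha_2,\beta_1,\beta_2)(t)\in I^6,$$
with the weak-$*$ topology of $L^\infty(\R)$. This space is compact and metrizable.

For fixed $f$ and $n$, the function $S_nf$ depends continuously on the path, locally uniformly in $x$. Indeed, along a convergent sequence of paths, the integrals $\int_s^td_i$ that define the heat kernels converge locally uniformly. The solutions are equicontinuous on compact subsets of $\{t>0\}$, and $g$ is linear in $(\alpha_i,\beta_i)$. One can therefore pass to the limit in Duhamel's formula and use uniqueness. In the same way, $M_n$ is continuous on $\mathcal X$.

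Call a stationary ergodic law $P$ on $\mathcal X$ \emph{admissible} if it is the law of an environment satisfying (H1) and (H2). Denote its speed by $c(P)$.

\begin{prop}\label{pr:cont}
Let $P_k$ be admissible laws that converge weakly to $P=\int P^y\,\pi(dy)$, where $\pi$ is a probability measure. Suppose that the $P^y$ are admissible and that their invasion rates are bounded above by a negative constant. Then
$$c(P_k)\to\int c(P^y)\,\pi(dy).$$
\end{prop}
\begin{proof}
The same $\mu$ can be used for all the laws $P^y$. By \eqref{eq:b} and its reflection, all speeds are bounded in absolute value by a constant $\bar c$ that depends only on $I$. Fix $\lambda>0$ with $\lambda^2d_++\lambda\bar c\le\mu$. Put
$$H_\lambda=\min\{1,e^{-\lambda x}\}\one,\qquad \zeta_n=\zeta_n(H_\lambda).$$
Then $|\zeta_n|\le Cn$ on $\mathcal X$. The proof of Lemma \ref{lem:usc}, whose constants are uniform on $\mathcal X$, shows that $\zeta_n$ is an upper semicontinuous function of the path.

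We have $S_nH_\lambda\le H_\lambda(\cdot-\zeta_n)$. Iterating this inequality gives
$$S_{jn}H_\lambda\le H_\lambda\Big(\cdot-\sum_{l<j}\zeta_n\circ\theta_{ln}\Big).$$
Under $P_k$, the left-hand side approaches the wave as $j\to\infty$. The ergodic theorem then yields $c(P_k)\le\E_{P_k}\zeta_n/n$. Hence
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}c(P_k)\le\E_P\zeta_n/n\quad\hbox{for every }n\ge1 .
\end{equation}

We claim that $\limsup_n\zeta_n/n\le c:=c(P^y)$, almost surely under $P^y$. Let $c'>c$ and $v(t)=S_tH_\lambda$. By \eqref{eq:conv} and Lemma \ref{lem:cone}, there is $t_0$ such that $|v|\le\delta$ for $t\ge t_0$ and $x\ge c't$. For $t\ge t_0$ and all $x$, it follows that
$$g(t,v)\le B^0(t)v+3Le^{-\lambda(x-c't)} .$$
By comparison, $v\le e^{-\lambda(x-c't)}\psi(t)$, where $\psi(t_0)$ is a large positive vector and
$$\psi'=B^0\psi+(\lambda^2d_+-\lambda c')\psi+3L\one .$$
Since $\lambda^2d_+-\lambda c'\le\mu$, Lemma \ref{lem:decay} gives $|\psi(t)|\le e^{o(t)}$. Therefore $Z(v(n))\le c'n+o(n)$. Lemma \ref{lem:decay} also gives
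$$\lambda^{-1}\log M_n\le-2\mu n/\lambda+o(n)\le cn+o(n).$$
This proves the claim.

Letting $n\to\infty$ in \eqref{eq:upper} and using Fatou's lemma, we obtain
$$\limsup_{k\to\infty}c(P_k)\le\int c(P^y)\,\pi(dy).$$
Reflection changes the sign of every speed, and so gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:speed}}]
Let $P_T$ be the law of the coefficient path of \eqref{eq:coop} associated with \eqref{eq:markov}. By \eqref{eq:p}, all these laws live on one space $\mathcal X$. Realize them with a single process $Y$. We identify the almost sure limit of the paths in three regimes.

If $T\to T_0\in(0,\infty)$, then $Y_{t/T}\to Y_{t/T_0}$ for almost every $t$. The functions $p_i$ converge by \eqref{eq:p} and dominated convergence. So $P_T\to P_{T_0}$.

If $T\to0^+$, the ergodic theorem shows that the coefficients of \eqref{eq:markov} converge weakly-$*$ to their means. By \eqref{eq:p}, $p_i\to\bar r_i/\bar a_i$ locally uniformly in $t$. So $P_T$ converges to the Dirac mass at the averaged system.

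If $T\to+\infty$, then $Y_{t/T}\to Y_0$ for every $t$, and $p_i\to r_i(Y_0)/a_i(Y_0)$. So $P_T\to\int P^y\,\pi(dy)$, where $P^y$ is the Dirac mass at the system frozen at $y$.

The invasion rates $\Lambda_i=\E\int_0^1(\alpha_i-\beta_i)\,dt$ are continuous functions of the law. This proves the assertions about $\mathcal T$. For $T\in\mathcal T$, the law $P_T$ is admissible by Section 4. Constant coefficients that satisfy \eqref{eq:strong} are admissible by the proof of Corollary \ref{cor:explicit}. In case (ii), the invasion rates of the frozen systems are uniformly negative, because $E$ is compact. Proposition \ref{pr:cont} now gives the continuity of $c_T$ and both limits.
\end{proof}

\end{document}
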